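\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ecc}{ecc}

\begin{document}

\title{\bf\Large Endpoint Weak-Type Estimates of Bochner--Riesz Means
on Rough Convex Planar Domains and Their Applications
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 42B15; Secondary 42B08, 52A10.
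\endgraf\emph{Key words and phrases}. Bochner--Riesz mean, convex domain,
critical index, weak-type estimate, covering number.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
Let $\Omega\subset\R^2$ be a bounded open convex set containing the origin,
and let $R^\lambda_\Omega$ be its Bochner--Riesz operator. Seeger and Ziesler
proved that, if $\partial\Omega$ is covered by $O(\delta^{-\kappa})$ caps of
height $\delta$, then $R^\lambda_\Omega$ is bounded on $L^p$ for
$p\in[1,\frac43)$ and $\lambda>\kappa(\frac4p-3)$. This article settles
the weak-type problem at the critical index $\lambda=\kappa(\frac4p-3)$,
where $\kappa\in(0,\frac12]$. For $p\in(1,\frac43)$, the covering condition
implies weak type $(p,p)$. For $p=1$, it implies weak type $(1,1)$ if and
only if $\kappa=\frac12$, whereas a packing condition on the heights of
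boundary arcs suffices for every $\kappa$. As applications, we extend the
endpoint theorems of Christ and Seeger to every convex planar domain, with no
smoothness or curvature assumption, and we find the exact range of $\lambda$
for weak type $(1,1)$ on domains with boundaries of Cantor type.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The summability of Fourier integrals in several variables depends on the
geometry of the region over which one sums. By a \emph{convex domain} we mean a
bounded open convex set $\Omega\subset\R^2$ containing the origin. Let
$\rho(\xi):=\inf\{t>0:\xi\in t\Omega\}$ be its Minkowski functional. For
$\lambda\in(0,\infty)$, the \emph{Bochner--Riesz operator $R^\lambda_\Omega$}
is given by
\[
R^\lambda_\Omega f(x):=\frac1{(2\pi)^2}\int_{\R^2}
[1-\rho(\xi)]_+^\lambda\,\widehat f(\xi)e^{ix\cdot\xi}\,d\xi .
\]
When $\Omega$ is the unit disc and $p\in[1,\frac43)$, this operator is bounded
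on $L^p$ exactly when $\lambda>\frac2p-\frac32$; see Carleson and Sj\"olin
\cite{cs72}, Fefferman \cite{f73}, and C\'ordoba \cite{c79}. At the critical
index a weak-type estimate survives. This was shown by Christ \cite{c88,c87} for
$p\in[1,\frac65)$ and by Seeger \cite{s96} in the full range.

\begin{letteredtheorem}\label{thmA}
If $\Omega$ is the unit disc, $p\in[1,\frac43)$, and
$\lambda=\frac2p-\frac32$, then $R^\lambda_\Omega$ is of weak type $(p,p)$.
\end{letteredtheorem}

Endpoint results for other smooth symbols, in higher dimensions, and in sparse
form can be found in \cite{cs88,t96,t98,brs}.

A general convex boundary may have corners, flat pieces, and curvature carried
by a fractal set, and the critical index reflects this. Call a linear form
$\ell$ \emph{supporting} if $\max_{\overline\Omega}\ell=1$, and call
$\{\xi\in\partial\Omega:\ell(\xi)\ge1-\delta\}$, with $\ell$ supporting, a
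\emph{$\delta$-cap}. Let $N(\Omega,\delta)$ be the least number of
$\delta$-caps covering $\partial\Omega$, and let
\[
\kappa_\Omega:=\limsup_{\delta\to0^+}
\frac{\log N(\Omega,\delta)}{\log(1/\delta)}\in\Big[0,\frac12\Big].
\]
(Defining caps by the Euclidean distance to a supporting line, as is customary,
changes $\delta$ only by a bounded factor.) Seeger and Ziesler \cite{sz01}
established the following result.

\begin{letteredtheorem}\label{thmB}
If $\Omega$ is a convex domain, $p\in[1,\frac43)$, and
$\lambda>\kappa_\Omega(\frac4p-3)$, then $R^\lambda_\Omega$ is bounded on
$L^p$. For each $\kappa\in(0,\frac12)$, there is a convex domain with
$\kappa_\Omega=\kappa$ for which this condition is also necessary for every
$p\in[1,\frac43)$.
\end{letteredtheorem}

Better ranges for special domains and $p>1$ were later found by Cladek
\cite{cl1}, Roy \cite{r24}, and Orponen and Roy \cite{or26}. Cladek \cite{cl2}
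also proved an endpoint $H^1\to L^1$ estimate for wave multipliers of order
$-\frac12$ with phase $\rho$. For $R^\lambda_\Omega$ itself, these works
require $\lambda$ to lie strictly above the relevant threshold. This leaves the
question \emph{whether Theorem \ref{thmB} has a weak-type endpoint as in
Theorem \ref{thmA}}. As far as we know, it has remained open even at the
classical index $\frac2p-\frac32$.

Since $\kappa_\Omega$ does not detect logarithmic factors, an endpoint theorem
needs finer quantities. Define the \emph{height} $\hgt(\sigma)$ of a closed
arc $\sigma\subset\partial\Omega$ to be the least $\delta\ge0$ such that
$\sigma$ lies in a $\delta$-cap. The \emph{covering constant} and the
\emph{packing constant} of $\Omega$ are
\[
A_\kappa(\Omega):=\sup_{\delta\in(0,1]}\delta^\kappa N(\Omega,\delta)
\quad\text{and}\quad
V_\kappa(\Omega):=\sup\sum_i[\hgt(\sigma_i)]^\kappa ,
\]
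where the last supremum runs over finite families of arcs with disjoint
interiors. One always has $A_\kappa(\Omega)\le1+V_\kappa(\Omega)$ and
$V_{1/2}(\Omega)<\infty$; see Lemma \ref{lem-AV}. We write
$\ecc(\Omega):=\max_{\partial\Omega}|\xi|/\min_{\partial\Omega}|\xi|$.
Our main result reads as follows.

\begin{theorem}\label{thm-main}
Let $\kappa\in(0,\frac12]$.
\begin{enumerate}[{\rm(i)}]
\item Let $p\in(1,\frac43)$ and $\lambda=\kappa(\frac4p-3)$. For every convex
domain $\Omega$ with $A_\kappa(\Omega)<\infty$ and every $f\in L^p(\R^2)$,
\[
\|R^\lambda_\Omega f\|_{L^{p,\infty}}
\le C[A_\kappa(\Omega)]^{\frac4p-3}\|f\|_{L^p}.
\]
\item For every convex domain $\Omega$ with $V_\kappa(\Omega)<\infty$ and
every $f\in L^1(\R^2)$,
\[
\|R^\kappa_\Omega f\|_{L^{1,\infty}}\le C[1+V_\kappa(\Omega)]\|f\|_{L^1}.
\]
\item If $\kappa<\frac12$, then there is a convex domain $\Omega$ with
$A_\kappa(\Omega)<\infty$ for which $R^\kappa_\Omega$ is not of weak type
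$(1,1)$.
\end{enumerate}
The constants $C$ depend only on $p$, $\kappa$, and an upper bound for
$\ecc(\Omega)$.
\end{theorem}

\begin{remark}
The index in (i) cannot be lowered. Indeed, if
$0<\lambda<\kappa(\frac4p-3)$, pick $\kappa'<\kappa$ and
$p_1\in(p,\frac43)$ with $\lambda<\kappa'(\frac4{p_1}-3)$. The example of
Theorem \ref{thmB} for $\kappa'$ has $A_\kappa<\infty$. Its operator is
unbounded on $L^{p_1}$ and so, by interpolation with $L^2$, is not of weak type
$(p,p)$. In (ii), neither the index nor the weak type can be improved, for any
$\kappa$; see Theorem \ref{thm-cantor}. We do not claim that
$V_\kappa(\Omega)<\infty$ is necessary in (ii), and we do not decide whether
(i) can be upgraded to strong type when $\kappa<\frac12$.
\end{remark}

The proof of Theorem \ref{thmB} treats each annulus $\{1-\rho\sim\delta\}$
separately and loses powers of $\log(1/\delta)$ in the kernel, biorthogonality,
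and Nikodym estimates. At the critical index these losses must be removed, and
the annuli must then be summed with no decay in $\delta$. Moreover, the kernel
has no usable asymptotic expansion, and the Stein--Tomas estimate for arc
length fails on flat pieces.

We first expand the multiplier into smooth bumps indexed by trees of boundary
arcs. For $p=1$, we stop at bad parallelograms, using a threshold for the
average of $|f|$ that increases with the size of the parallelogram. For dyadic
cubes, this stopping rule is that of Yang, Yuan, and Zhao
\cite[Subsection 2.1]{yyz}. Here the parallelograms have many orientations, and
the packing constant controls their overlap. The remaining part is estimated in
$L^2$, in the tradition of \cite{f70,c88,t96}. For $p>1$, we prove a level set
estimate whose logarithmic loss depends on the relative level and not on
$\delta$. It uses the biorthogonality argument of \cite{f73,c79} (see
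\cite[Lemma 2.4]{sz01} for convex curves) and a Whitney decomposition of pairs
as in \cite{tvv}, performed on the indices of the arcs. Comparing two families
of tubes through a separating direction is an idea from the theory of
directional maximal operators; see \cite{asv}.

We give two applications. First, Theorem \ref{thmA} holds for \emph{every}
convex domain (Theorem \ref{thm-all}). Second, when the curvature of
$\partial\Omega$ is a regular measure of dimension $d\in(0,1]$,
$R^\lambda_\Omega$ is of weak type $(1,1)$ if and only if
$\lambda\ge\frac d{1+d}$ (Theorem \ref{thm-cantor}). For the middle-thirds
Cantor domain described in \cite{cl2}, the threshold is $\log2/\log6$.

The article is arranged in the following way. Section \ref{s2} contains the
proof of Theorem \ref{thm-main}. The multiplier is decomposed in Subsection
\ref{s2.1}, and the two key estimates are proved in Subsections \ref{s2.2} and
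\ref{s2.3}. Parts (i) and (ii) are deduced in Subsection \ref{s2.4}, and part
(iii) is proved in Subsection \ref{s2.5}. Section \ref{s3} contains the
applications.

We close the introduction with some notation. We write $X\lesssim Y$ for
$X\le CY$, where $C$ may depend on $p$, $\kappa$, and $\ecc(\Omega)$, and
$X\sim Y$ for $X\lesssim Y\lesssim X$. In Subsections \ref{s2.5} and
\ref{s3.2}, constants may also depend on the fixed domain and on $\lambda$.
We put $s_+:=\max\{s,0\}$ and denote by $m(D)$ the operator with Fourier
multiplier $m$. For an interval $I$, $aI$ is its concentric dilate. For a
bounded open symmetric convex set $B\subset\R^2$ with associated norm
$\|\cdot\|_B$, let
\[
\Phi_B(x):=|B|^{-1}(1+\|x\|_B)^{-10}.
\]
Weak-type bounds are proved for $f\in L^p\cap L^2$ and extend by density.

\section{Proof of Theorem \ref{thm-main}}\label{s2}

We begin by reducing $R^\lambda_\Omega$ to sums of smooth bumps in Subsection
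\ref{s2.1}. Such sums are estimated in Subsections \ref{s2.2} and \ref{s2.3}.
The positive statements of Theorem \ref{thm-main} then follow in Subsection
\ref{s2.4}, and the counterexample is built in Subsection \ref{s2.5}.

\subsection{Dyadic Decompositions Based on Heights of Arcs}\label{s2.1}

The goal of this subsection is to expand the multiplier into smooth pieces
whose sizes are governed by the heights of boundary arcs.

We shall use the following fact. If $G$ is Lipschitz, is supported in a fixed
ball, and $\nabla G$ has bounded variation, then
\begin{equation}\label{eq-wiener}
\|G^\vee\|_{L^1}\lesssim\|\nabla G\|_{L^\infty}+\|\nabla G\|_{BV}.
\end{equation}
Indeed, $\|\nabla G(\cdot+z)-\nabla G\|_{L^2}^2\lesssim
|z|\,\|\nabla G\|_{L^\infty}\|\nabla G\|_{BV}$. Thus $G\in W^{5/4,2}$, and the
Cauchy--Schwarz inequality applies. Since $\rho$ is convex, $\nabla\rho$ is
bounded and locally of bounded variation.

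Fix $\lambda\in(0,\frac12]$. Take a real
$\beta\in C_{\rm c}^\infty((\frac12,2))$ with
$\sum_{j\in\mathbb Z}\beta(2^jt)=1$ for $t>0$. Let
$b_\delta(t):=t_+^\lambda\beta(t/\delta)$ and
$\mathbb D:=\{2^{-3},2^{-4},\ldots\}$. Then
\[
(1-\rho)_+^\lambda=b_*(\rho)+\sum_{\delta\in\mathbb D}b_\delta(1-\rho),
\]
where $b_*$ is smooth on $[0,\infty)$ and vanishes on $[\frac78,\infty)$.
After a dilation, $\min_{\partial\Omega}|\xi|=1$, so that $\rho$ is
$1$-Lipschitz. By \eqref{eq-wiener}, $b_*(\rho)$ has an integrable kernel.

We split the remaining sum by a smooth angular partition of unity with $O(1)$
terms. Near the ray through $\xi^0\in\partial\Omega$, we write points as
$\xi_1v/100+\xi_2\xi^0$, where $v\perp\xi^0$ is a unit vector. Linear changes
of variables preserve heights, covering numbers, and the weak-type norms of
multipliers. It is therefore enough to treat
\begin{equation}\label{eq-m}
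m(\xi):=\omega(u)\sum_{\delta\in\mathbb D}b_\delta(1-\rho(\xi)),
\qquad u:=\xi_1/\xi_2,\quad\xi_2>0 .
\end{equation}
Here $\omega\in C_{\rm c}^\infty((-1,1))$ is real and
$\rho(\xi)=\xi_2\gamma(u)$, where $\gamma$ is convex on $\R$, $\gamma(0)=1$,
and $|\gamma'|\le\frac1{100}$. All multipliers written in terms of $u$ are
extended by zero to $\{\xi_2\le0\}$.

Let $\mu:=\gamma''$ and $P(u):=(u,1)/\gamma(u)\in\partial\Omega$. For
$J=[a,b]\subset[-10,10]$, define
\begin{equation}\label{eq-h}
h(J):=\gamma(a)+\gamma(b)-2\gamma\Big(\frac{a+b}2\Big)
=\int_J\dist(v,\partial J)\,d\mu(v).
\end{equation}

\begin{lemma}\label{lem-cap}
Let $J_1,\ldots,J_n\subset[-10,10]$ be pairwise disjoint compact intervals.
\begin{enumerate}[{\rm(i)}]
\item If all the $P(J_i)$ lie in one $\delta$-cap, then
$\sum_ih(J_i)\le4\delta$. In particular, $h(J)\le4\hgt(P(J))$.
\item If $\eta\in(0,1]$ and $h(J_i)\ge\eta$ for all $i$, then
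$n\le6N(\Omega,\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the supporting form of the cap. The function
$G(u):=\gamma(u)-\ell(u,1)$ is convex and nonnegative, and $P(u)$ is in the
cap exactly when $G(u)\le\delta\gamma(u)$. Hence $0\le G\le2\delta$ on the
convex hull of $\bigcup_iJ_i$, and the variation of $G$ there is at most
$4\delta$. As $h(J_i)$ is a second difference of $G$, it is at most the
variation of $G$ on $J_i$. This gives (i).

For (ii), cover $\partial\Omega$ by $N(\Omega,\eta)$ $\eta$-caps. Each cap
determines a closed interval
$\{u\in[-10,10]:(1-\eta)\gamma(u)\le\ell(u,1)\}$, and these intervals cover
$[-10,10]$. Each $J_i$ lies in one of them or contains one of their endpoints.
By (i), each of them contains at most four of the $J_i$, and (ii) follows.
\end{proof}

For $j\ge0$, let $\mathcal I_j$ consist of the intervals
$I=[c_I-r_I,c_I+r_I]$ with $r_I=2^{-j}$ and
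$c_I\in2^{-j}\mathbb Z\cap[-1,1]$. The next lemma, a variant of the usual
shifted-grid construction, arranges enlargements of these intervals into trees.

\begin{lemma}\label{lem-grid}
The family $\bigcup_{j\ge1}\mathcal I_j$ can be split into $10230$ classes,
and each $I$ can be assigned a compact interval $J_I$ with
$12I\subset J_I\subset13I$, so that the following holds with $h_I:=h(J_I)$. If
$I\ne I'$ are in the same class, $r_{I'}\le r_I$, and
$J_I\cap J_{I'}\ne\emptyset$, then
\[
J_{I'}\subset J_I,\quad\dist(J_{I'},\partial J_I)\ge498r_{I'},\quad
r_{I'}\le2^{-10}r_I,\quad\text{and}\quad h_{I'}\le h_I/32 .
\]
\end{lemma}

\begin{proof}
Classify $I\in\mathcal I_j$ by $j$ modulo $10$ and by the residue $a$ of
$2^jc_I$ modulo $1023$. In each of the two components of the closure of
$13I\setminus12I$, choose a point $2^{-j-10}k$ with
$k\equiv a+511\pmod{1023}$. Let these be the endpoints of $J_I$.

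Distinct intervals of the same class and length have disjoint enlargements.
If $I'$ is a shorter interval of the class, then, since
$2^{10}\equiv1\pmod{1023}$, each endpoint of $J_I$ has the form $k'r_{I'}$
with $k'\equiv a+511$. Its distance from $c_{I'}$ is thus at least
$511r_{I'}$. This proves the first three assertions. Finally, \eqref{eq-h}
gives $h_{I'}\le13r_{I'}\mu(J_{I'})\le\frac{13}{498}h_I$.
\end{proof}

Since $\mu(\R)\le\frac1{50}$, we have $h_I\le r_I$. For $I\in\mathcal I_0$ we
set $h_I:=1$. For every $I$, let $\gamma_I'$ be the right derivative of
$\gamma$ at $c_I$, and let
\[
\ell_I(\xi):=\gamma(c_I)\xi_2+\gamma'_I(\xi_1-c_I\xi_2),
\]
which is a supporting form at $P(c_I)$. For any two intervals,
\begin{equation}\label{eq-diff}
\ell_{I'}(\xi)-\ell_I(\xi)=(\gamma'_{I'}-\gamma'_I)(\xi_1-c_{I'}\xi_2)
+[\gamma(c_{I'})-\ell_I(c_{I'},1)]\xi_2 .
\end{equation}
Let $\delta\in\mathbb D$. A real smooth function $\varphi$ is called an
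\emph{$(I,\delta)$-bump} if it is supported in
\[
S(I,\delta):=\{\xi:\xi_2>0,\ u\in I,\ \delta/4\le1-\rho(\xi)\le2\delta\}
\]
and if, in the affine coordinates
\[
y_1:=(\xi_1-c_I\xi_2)/r_I,\qquad y_2:=(\ell_I(\xi)-1)/\delta,
\]
it is supported in $[-3,3]^2$ and its derivatives of order at most $10$ are
bounded by $1$. Let
\[
\Pi(I,\delta):=\{\xi:|\xi_1-c_I\xi_2|\le r_I,\ |\ell_I(\xi)|\le\delta\},
\]
and let $B(I,\delta)$ be the interior of its polar set. Then
$|B(I,\delta)|\sim(r_I\delta)^{-1}$, and integration by parts gives
\begin{equation}\label{eq-kernel}
|\varphi^\vee|\lesssim\Phi_{B(I,\delta)}.
\end{equation}

\begin{lemma}\label{lem-dec}
There are a constant $C$ and $(I,\delta)$-bumps $\varphi_{I,\delta}$ such
that, for each $\delta\in\mathbb D$,
\[
\omega(u)b_\delta(1-\rho)=C\sum_{j=0}^\infty\sum_{I\in\mathcal I_j}
\delta^\lambda\min\Big\{1,\frac{h_I}\delta\Big\}\varphi_{I,\delta},
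\]
and the series in $j$ converges uniformly.
\end{lemma}

\begin{proof}
Choose a real $\psi\in C_{\rm c}^\infty((-1,1))$ with
$\sum_{k\in\mathbb Z}\psi(\cdot-k)=1$, and put $\psi_I:=\psi((u-c_I)/r_I)$.
Then $\sum_{I\in\mathcal I_j}\psi_I=1$ for $|u|\le1$. Let
$D_I:=r_I\mu(4I)$. Set $\theta_I:=1$ if $D_I\le\delta/8$ and $\theta_I:=0$
otherwise, and define
\[
F_j:=\omega\sum_{I\in\mathcal I_j}\psi_I\theta_Ib_\delta(1-\ell_I).
\]
For $u\in I$ and $\xi_2>0$, convexity gives
\begin{equation}\label{eq-approx}
0\le\rho(\xi)-\ell_I(\xi)\le\xi_2D_I .
\end{equation}
We have $\xi_2\in[\frac12,2]$ on the support of each summand of $F_j$, so
\eqref{eq-approx} shows that this support lies in $S(I,\delta)$. Since
$D_I\le2^{-j}$, it also shows that $F_j\to\omega b_\delta(1-\rho)$ uniformly.

For $I\in\mathcal I_0$, let $m_I$ be the corresponding summand of $F_0$. For
$I\in\mathcal I_j$ with $j\ge1$, let
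\[
m_I:=\omega\psi_I\sum_{H\in\mathcal I_{j-1}}\psi_H
\big[\theta_Ib_\delta(1-\ell_I)-\theta_Hb_\delta(1-\ell_H)\big],
\]
so that $\sum_{I\in\mathcal I_j}m_I=F_j-F_{j-1}$. Only the $O(1)$ intervals
$H$ meeting $I$ contribute. They satisfy $4I\subset4H\subset11I$, whence
\[
D_I\le D_H\le2r_I\mu(11I)\le2h_I .
\]
In particular, $m_I=0$ when $\theta_I=0$.

Let $\theta_I=1$. Then $m_I$ is supported in $S(I,\delta)$, where
$\xi_2\in[\frac12,2]$ and, by \eqref{eq-approx}, $y\in[-3,3]^2$. We have
\[
\xi_2=\frac{1+\delta y_2-\gamma_I'r_Iy_1}{\gamma(c_I)},\qquad
u=c_I+\frac{r_Iy_1}{\xi_2},\qquad
b_\delta(1-\ell_I)=\delta^\lambda b_1(-y_2).
\]
So $\omega$, $\psi_I$, $\psi_H$, and $\delta^{-\lambda}b_\delta(1-\ell_I)$
have bounded $y$-derivatives on this set. This settles the case $j=0$. It also
settles the terms with $\theta_H=0$, because then $\delta<8D_H\le16h_I$. If
$\theta_H=1$, then \eqref{eq-diff} shows that $L:=(\ell_I-\ell_H)/\delta$ is
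an affine function of $y$ with coefficients $O(D_H/\delta)$, and
$D_H/\delta\lesssim\min\{1,h_I/\delta\}$. The bracket equals
$\delta^\lambda[b_1(-y_2)-b_1(-y_2+L(y))]$, so it and its derivatives are
$O(\delta^\lambda\min\{1,h_I/\delta\})$. Lemma \ref{lem-dec} is proved.
\end{proof}

We next group the bumps according to the ratio of $\delta$ to $h_I$. If
$h_I>0$, let $\eta_I$ be the power of $2$ with $\eta_I\le h_I<2\eta_I$. For
$s\in\mathbb Z$, an \emph{$s$-system} consists of a finite subfamily
$\mathcal F$ of one class of Lemma \ref{lem-grid}, with $h_I>0$ and
$\delta_I:=2^s\eta_I\in\mathbb D$ for all $I\in\mathcal F$, together with an
$(I,\delta_I)$-bump $\varphi_I$ for each $I\in\mathcal F$. We abbreviate
$S(I,\delta_I)$, $\Pi(I,\delta_I)$, and $B(I,\delta_I)$ to $S_I$, $\Pi_I$,
and $B_I$.

A \emph{forest} is a finite partially ordered set in which the elements above
any given element form a chain. We use the words parent, generation, and
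antichain in their usual sense, with descendants being smaller. By Lemma
\ref{lem-grid}, $\mathcal F$ is a forest if $I'\preceq I$ means
$J_{I'}\subset J_I$, and incomparable elements have disjoint intervals $J_I$.

\begin{lemma}\label{lem-tree}
In any $s$-system, the sets $S_I$ are pairwise disjoint. If $I'\prec I$ and
$I'$ is $k$ generations below $I$, then
\[
\eta_{I'}\le16^{-k}\eta_I\quad\text{and}\quad
B_I\subset C_02^{|s|-k}B_{I'},
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
The bound for $\eta_{I'}$ follows from Lemma \ref{lem-grid}. If $I\ne I'$ and
$S_I$ meets $S_{I'}$, then $I$ and $I'$ are comparable, say $I'\prec I$. This
forces $\delta_I/4\le2\delta_{I'}\le\delta_I/8$, which is impossible.

To prove the inclusion, let $\xi\in\Pi_{I'}$. Then
$|\xi_2|\le2(\delta_{I'}+r_{I'})\lesssim2^{-k}$, and so
\[
|\xi_1-c_I\xi_2|\le r_{I'}+13r_I|\xi_2|\lesssim2^{-k}r_I .
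\]
Let $I_1$ be the child of $I$ with $I'\preceq I_1$. By Lemma \ref{lem-grid},
every $v$ in the closed interval between $c_I$ and $c_{I'}$ satisfies
$\dist(v,\partial J_I)\ge\max\{r_{I_1},|v-c_{I'}|/2\}$. Thus \eqref{eq-h}
yields
\[
|\gamma'_{I'}-\gamma'_I|\le h_I/r_{I_1}\quad\text{and}\quad
0\le\gamma(c_{I'})-\ell_I(c_{I'},1)\le2h_I .
\]
Since $r_{I'}\le2^{1-k}r_{I_1}$, we obtain from \eqref{eq-diff} that
$|\ell_I(\xi)|\lesssim\delta_{I'}+2^{-k}h_I\lesssim2^{|s|-k}\delta_I$. Hence
$\Pi_{I'}\subset C_02^{|s|-k}\Pi_I$, and it remains to take polar sets.
\end{proof}

\subsection{A Key Estimate for Convolution Operators Indexed by Trees}
\label{s2.2}

This subsection supplies the estimate needed for $p=1$. It does not involve the
domain $\Omega$.

\begin{proposition}\label{prop-tree}
Let $\mathcal F$ be a forest, $\vartheta\in(0,1)$, and $W\in(0,\infty)$. For
each $I\in\mathcal F$, let $B_I\subset\R^2$ be a bounded open symmetric convex
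set, let $w_I>0$, and let $K_I$ satisfy $|K_I|\le\Phi_{B_I}$. Assume that
\begin{enumerate}[{\rm(a)}]
\item the functions $\widehat{K_I}$ have pairwise disjoint supports;
\item $2B_I\subset B_{I'}$ and $w_{I'}\le\vartheta w_I$ whenever $I'\prec I$;
\item $\sum_{I\in\mathcal A}w_I\le W$ for every antichain $\mathcal A$.
\end{enumerate}
Then, with $C$ depending only on $\vartheta$,
\[
\Big\|\sum_{I\in\mathcal F}w_IK_I*f\Big\|_{L^{1,\infty}}\le CW\|f\|_{L^1}.
\]
\end{proposition}

\begin{proof}
We may assume that $W=1$. Fix $\alpha>0$ and call a pair
$(z,I)\in\R^2\times\mathcal F$ \emph{bad} if
\begin{equation}\label{eq-bad}
w_I\int_{z+B_I}|f|>\alpha|B_I| .
\end{equation}
Let $E$ be the union of the sets $z+B_I$ over all bad pairs, and let
\[
G_I:=\{z:(z,I')\text{ is not bad for any }I'\preceq I\}.
\]
The sets $G_I$ are closed, and $G_I\subset G_{I'}$ when $I'\preceq I$.

\emph{Step 1: the exceptional set.} Go through $\mathcal F$ so that
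descendants come before their ancestors. At $I$, select a maximal family of bad
pairs $(z,I)$ whose sets $z+B_I$ are disjoint from one another and from the
sets already selected at all $I'\prec I$. By \eqref{eq-bad}, this family is
finite. For every bad pair $(z,I)$, the set $z+B_I$ meets a selected
$z'+B_{I'}$ with $I'\preceq I$, and so lies in $z'+3B_{I'}$. The selected sets
containing a given point have distinct indices, and these form an antichain.
By \eqref{eq-bad} and (c),
\begin{equation}\label{eq-E}
|E|\le\frac9\alpha\int_{\R^2}|f|\sum_{(z,I)\text{ selected}}
w_I\one_{z+B_I}\le\frac9\alpha\|f\|_{L^1}.
\end{equation}

\emph{Step 2: the tails.} For $z\notin G_I$, let $k(z,I)\ge0$ be the largest
number of generations between $I$ and an element $I'\preceq I$ with $(z,I')$
bad. By (b), $z+2^{k(z,I)}B_I\subset E$, and therefore
\[
\int_{\R^2\setminus E}|K_I(x-z)|\,dx\lesssim2^{-k(z,I)} .
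\]
The number $k(z,I)$ increases strictly when $I$ is replaced by its parent.
Thus, for fixed $z$ and $k$, the set $\{I:k(z,I)=k\}$ is an antichain. By (c),
\begin{equation}\label{eq-tail}
\int_{\R^2\setminus E}\Big|\sum_Iw_IK_I*(f\one_{\R^2\setminus G_I})\Big|
\lesssim\|f\|_{L^1}\sum_{k\ge0}2^{-k}\lesssim\|f\|_{L^1}.
\end{equation}

\emph{Step 3: the $L^2$ estimate.} Let $I^{(k)}$ be the $k$-th ancestor of
$I$, with $I^{(0)}:=I$. Put $f_H:=f\one_{G_H\setminus G_{H^{(1)}}}$. Sets and
functions indexed by a nonexistent ancestor are taken to be empty and zero,
respectively. Then $f\one_{G_I}=\sum_{k\ge0}f_{I^{(k)}}$.

A translate of $\frac12B_H$ containing a point $z\in G_H$ lies in $z+B_H$.
Hence the integral of $|f_H|$ over any translate of $\frac12B_H$ is at most
$\alpha|B_H|/w_H$. If $I\preceq H$, then $B_H\subset B_I$, and so
$\Phi_{B_I}\lesssim|B_H|^{-1}\Phi_{B_I}*\one_{\frac12B_H}$. It follows that
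$\|K_I*f_H\|_{L^\infty}\lesssim\alpha/w_H$, and consequently
\[
\|K_I*f_H\|_{L^2}^2\lesssim\frac\alpha{w_H}\|f_H\|_{L^1}.
\]
For fixed $z$ and $k$, the elements $I$ with
$z\in G_{I^{(k)}}\setminus G_{I^{(k+1)}}$ form an antichain, by the
monotonicity of the sets $G_I$. Using (a), (b), and (c) in turn, we obtain
\[
\Big\|\sum_Iw_IK_I*f_{I^{(k)}}\Big\|_{L^2}^2
\lesssim\alpha\vartheta^k\sum_Iw_I\|f_{I^{(k)}}\|_{L^1}
\le\alpha\vartheta^k\|f\|_{L^1}.
\]
Summing the norms over $k$ gives
$\|\sum_Iw_IK_I*(f\one_{G_I})\|_{L^2}^2\lesssim\alpha\|f\|_{L^1}$. Together
with \eqref{eq-E}, \eqref{eq-tail}, and Chebyshev's inequality, this proves
Proposition \ref{prop-tree}.
\end{proof}

\subsection{A Level Set Estimate for Arcs of Comparable Height}\label{s2.3}

We now prepare the case $p>1$. Throughout this subsection, fix an $s$-system
and a power $\eta$ of $2$, and put $\delta:=2^s\eta$. Let
$I_0,\ldots,I_{n-1}$ be the elements of $\mathcal F$ with $\eta_I=\eta$. By
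Lemma \ref{lem-tree}, the intervals $J_{I_i}$ are pairwise disjoint; we number
them from left to right and replace the subscript $I_i$ by $i$. By
\eqref{eq-kernel}, there is an absolute constant $c_0\in(0,1]$ with
$c_0\|\varphi_i^\vee\|_{L^1}\le1$. Let $g\in L^2$ satisfy
$\|g\|_{L^\infty}\le c_0$, and put $g_i:=\varphi_i(D)g$, so that $|g_i|\le1$.

\begin{proposition}\label{prop-level}
For every $N\ge\max\{n,1\}$ and $\alpha\in(0,1]$,
\[
\Big|\Big\{\Big|\sum_ig_i\Big|>\alpha N\Big\}\Big|
\lesssim16^{s_+}\frac{\log(2/\alpha)}{(\alpha N)^4}\sum_i\|g_i\|_{L^2}^2 .
\]
\end{proposition}

Its proof rests on two lemmas.

\begin{lemma}\label{lem-bio}
Each point of $\R^2$ lies in $O(4^{s_+})$ of the sets $S_i+S_k$.
\end{lemma}

\begin{proof}
The arc $P([-10,10])$ is the graph of a concave $1$-Lipschitz function
$\Gamma$, and its abscissa $u/\gamma(u)$ increases with $u$. Extend $\Gamma$
to a concave $1$-Lipschitz function on $\R$. Every point of $S_i$ is within
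$O(\delta)$ of $P(I_i)$.

Suppose that $S_i+S_k$ meets $S_{i'}+S_{k'}$, where $i\le k$, $i'\le k'$, and
$i<i'$. Then there are abscissas $t\le v$ and $t'\le v'$ of points of
$P(I_i)$, $P(I_k)$, $P(I_{i'})$, and $P(I_{k'})$, respectively, with
\[
t+v=t'+v'+O(\delta),\qquad
\Gamma(t)+\Gamma(v)=\Gamma(t')+\Gamma(v')+O(\delta).
\]
Let $a:=t'-t>0$. By concavity,
\[
\Gamma(t')-\Gamma(t)=\Gamma(v'+a)-\Gamma(v')+O(\delta)
\le a\,\Gamma'(t'+)+O(\delta).
\]
Hence the graph over $[t,t']$ stays within $O(\delta)$ of a supporting line at
$(t',\Gamma(t'))$, and so lies in a $C\delta$-cap. It contains $P(J_l)$ for
$i<l<i'$. Lemma \ref{lem-cap}(i) now gives $(i'-i-1)\eta\lesssim\delta$. Thus,
for a given point, the smaller index of a pair has $O(2^{s_+})$ possible
values. By reflection, so does the larger one.
\end{proof}

\begin{lemma}\label{lem-bil}
If $Q_-$ and $Q_+$ are sets of indices with $\max Q_-<\min Q_+$, then
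\[
\sum_{i\in Q_-}\sum_{k\in Q_+}\|g_ig_k\|_{L^2}^2
\lesssim4^{s_+}\sum_{i\in Q_-\cup Q_+}\|g_i\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Up to a factor in $[\frac9{10},\frac{11}{10}]$, the form $\ell_i$ equals
$\xi_2+\tau_i\xi_1$. Here $-\tau_i$ is the slope of a supporting line at
$P(c_i)$, so $|\tau_i|\le1$ and $\tau_i$ is nondecreasing in $i$. Let
$\varepsilon:=\min\{\delta,\eta\}$, which is at most $r_i$, and let
\[
Y_i:=\{x:|x_1-\tau_ix_2|<1/r_i,\ |x_2|<1/\varepsilon\}.
\]
The vectors $(0,\varepsilon)$ and $r_i(1,-\tau_i)$ lie in $2\Pi_i$. Hence
$B_i\subset2Y_i$, and also $|Y_i|\sim2^{s_+}|B_i|$. Since $\widehat{g_i}$ is
supported in a translate of $3\Pi_i$, the function $g_i$ is reproduced by a
kernel bounded by $C\Phi_{B_i}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-const}
|g_i|^2\lesssim\Phi_{B_i}*|g_i|^2\lesssim2^{s_+}\Phi_{Y_i}*|g_i|^2 .
\end{equation}
Choose $\tau$ with $\tau_i\le\tau\le\tau_k$ for all $i\in Q_-$ and $k\in Q_+$.
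Define
\[
t_i:=\frac1{r_i}+\frac{|\tau_i-\tau|}\varepsilon,\qquad
Z_t:=\{x:|x_1-\tau x_2|<t,\ |x_2|<1/\varepsilon\},
\]
and $\Psi_t(x):=|Z_t|^{-1}(1+\|x\|_{Z_t})^{-4}$. Note that $Y_i\subset Z_t$
whenever $t_i\le t$.

We first claim that, for $i\in Q_-$, $k\in Q_+$, and $t=\max\{t_i,t_k\}$,
\begin{equation}\label{eq-conv}
\Phi_{Y_i}*\Phi_{Y_k}\lesssim\Psi_t .
\end{equation}
By the choice of $\tau$, we have
$t_i+t_k=r_i^{-1}+r_k^{-1}+(\tau_k-\tau_i)/\varepsilon$. Thus, for every $x$,
\[
|Y_i\cap(x+Y_k)|\le4\min\Big\{\frac1{r_i\varepsilon},\frac1{r_k\varepsilon},
\frac1{r_ir_k(\tau_k-\tau_i)}\Big\}\le\frac{3|Y_i||Y_k|}{|Z_t|}.
\]
By dilation, for every integer $l\ge0$,
\[
\frac{\one_{2^lY_i}}{|Y_i|}*\frac{\one_{2^lY_k}}{|Y_k|}
\le3\cdot4^l\,\frac{\one_{2^{l+1}Z_t}}{|Z_t|}.
\]
Since $\Phi_Y\lesssim\sum_{l\ge0}2^{-10l}|Y|^{-1}\one_{2^lY}$, the claim
follows on replacing, in each term of the resulting double sum, both dilation
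factors by the larger one.

We next claim that, for every $t>0$,
\begin{equation}\label{eq-bessel}
\sum_{\{i:\,t_i\le t\}}\Psi_t*|g_i|^2\lesssim1 .
\end{equation}
Make a linear change of variables taking $Z_t$ to $(-1,1)^2$. For $t_i\le t$,
we have $B_i\subset2Z_t$, so $\Pi_i$ now contains a fixed ball, and the
derivatives of $\varphi_i$ of order at most $2$ are bounded. The supports being
disjoint, the map $(G_i)\mapsto\sum_i\varphi_iG_i$ is bounded from
$W^{2,2}(\ell^2)$ to $W^{2,2}$. Duality and Plancherel's theorem give
\[
\int_{\R^2}\sum_{\{i:\,t_i\le t\}}\frac{|g_i(x)|^2}{(1+|x|)^4}\,dx
\lesssim\int_{\R^2}\frac{|g(x)|^2}{(1+|x|)^4}\,dx\lesssim1 .
\]
Applying this to translates of $g$ proves \eqref{eq-bessel}.

By \eqref{eq-const}, \eqref{eq-conv}, and \eqref{eq-bessel}, the pairs with
$t_i\le t_k$ contribute at most a constant multiple of
\[
4^{s_+}\sum_{k\in Q_+}\int_{\R^2}|g_k|^2\sum_{\{i:\,t_i\le t_k\}}
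\Psi_{t_k}*|g_i|^2\lesssim4^{s_+}\sum_{k\in Q_+}\|g_k\|_{L^2}^2 .
\]
The pairs with $t_k<t_i$ are treated symmetrically, and Lemma \ref{lem-bil}
follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-level}]
By a \emph{block of order $l$} we mean the set of indices in an interval
$[a2^l,(a+1)2^l)$ with $a\in\mathbb Z$. If $\alpha^2N\ge2$, let $l_0$ be the
largest integer with $2^{l_0}\le\alpha^2N/2$, and let $\mathcal P$ be the set
of pairs $(i,k)$ not contained in one block of order $l_0$. If $\alpha^2N<2$,
let $l_0:=0$ and let $\mathcal P$ be the set of all pairs. In both cases,
$N\le4\alpha^{-2}2^{l_0}$, and at most $(\alpha N)^2/2$ pairs are omitted from
$\mathcal P$. Since $|g_i|\le1$, we have
$|\sum_{\mathcal P}g_ig_k|>(\alpha N)^2/2$ on the level set in question. By
Chebyshev's inequality, Plancherel's theorem, and Lemma \ref{lem-bio}, its
measure is at most
\[
C4^{s_+}(\alpha N)^{-4}\sum_{(i,k)\in\mathcal P}\|g_ig_k\|_{L^2}^2 .
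\]
Diagonal terms, if present, are bounded by $\|g_i\|_{L^2}^2$. For any other
pair in $\mathcal P$, the two indices lie in different halves of a block of
some order $l$ with $l_0<l\le1+\log_2N$. By Lemma \ref{lem-bil}, each such $l$
contributes $O(4^{s_+}\sum_i\|g_i\|_{L^2}^2)$ to the sum. There are
$O(\log(2/\alpha))$ values of $l$, and the proposition is proved.
\end{proof}

\subsection{Sufficiency of the Covering and the Packing Conditions}\label{s2.4}

We can now assemble the positive statements of Theorem \ref{thm-main}.

\begin{proof}[Proof of Theorem \ref{thm-main}{\rm(i)} and {\rm(ii)}]
Let $\lambda=\kappa(\frac4p-3)$, with $p=1$ in case (ii). By Lemma
\ref{lem-dec}, the multiplier \eqref{eq-m} is a uniform limit of finite sums
of the terms $C\delta^\lambda\min\{1,h_I/\delta\}\varphi_{I,\delta}$. The
corresponding operators converge strongly on $L^2$, so it is enough to bound
these finite sums uniformly. By \eqref{eq-kernel}, the kernels of the terms
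with $I\in\mathcal I_0$ have total $L^1$ norm $O(1)$. We sort the other nonzero
terms by the class of $I$ and by $s:=\log_2(\delta/\eta_I)$. Each class then
contributes a constant multiple of $\sum_sc_sT_s$, where
\[
c_s:=\min\{2^{s\lambda},2^{-s(1-\lambda)}\}\quad\text{and}\quad
T_s:=\sum_{I\in\mathcal F}\eta_I^\lambda\varphi_I(D)
\]
for some $s$-system.

\emph{Case 1: $p\in(1,\frac43)$.} Let $q:=p'>4$ and $A:=A_\kappa(\Omega)\ge1$,
so that $\lambda=\kappa(1-\frac4q)$. Let $|g|\le c_0\one_E$ with $|E|<\infty$.
By Lemma \ref{lem-cap}(ii), at most $N_\eta:=6A\eta^{-\kappa}$ elements of
$\mathcal F$ have $\eta_I=\eta$. Define
\[
X_{\eta,\alpha}:=\Big\{\Big|\sum_{\{I:\,\eta_I=\eta\}}\varphi_I(D)g\Big|
>\alpha N_\eta\Big\}.
\]
This set is empty for $\alpha\ge1$. Hence, with $\eta$ running over the powers
of $2$,
\[
|T_sg|\le6A\int_0^1\sum_\eta\eta^{-4\kappa/q}\one_{X_{\eta,\alpha}}\,d\alpha .
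\]
At each point, the inner sum is comparable to its largest term. Proposition
\ref{prop-level} and the disjointness of the sets $S_I$ give
\begin{align*}
\Big\|\sum_\eta\eta^{-4\kappa/q}\one_{X_{\eta,\alpha}}\Big\|_{L^q}^q
&\lesssim\sum_\eta\eta^{-4\kappa}|X_{\eta,\alpha}|\\
&\lesssim16^{s_+}\frac{\log(2/\alpha)}{(A\alpha)^4}
\sum_{I\in\mathcal F}\|\varphi_I(D)g\|_{L^2}^2
\le16^{s_+}\frac{\log(2/\alpha)}{(A\alpha)^4}|E| .
\end{align*}
Because $q>4$, the $q$-th root of the right-hand side is integrable over
$\alpha\in(0,1)$. By Minkowski's inequality,
\[
\|T_sg\|_{L^q}\lesssim2^{4s_+/q}A^{1-4/q}|E|^{1/q}.
\]
Moreover, $\sum_sc_s2^{4s_+/q}<\infty$, since $\lambda>0$ and
$1-\lambda-\frac4q=(1-\kappa)(1-\frac4q)>0$. The operator $T:=\sum_sc_sT_s$ is
self-adjoint, and so
\[
\Big|\int_{\R^2}Tf\,\overline g\Big|\lesssim A^{1-4/q}\|f\|_{L^p}|E|^{1/q}.
\]
For $t>0$, take $E:=\{|Tf|>t\}$ and $g:=c_0\one_ETf/|Tf|$. This yields
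$t|E|^{1/p}\lesssim A^{4/p-3}\|f\|_{L^p}$ and proves (i).

\emph{Case 2: $p=1$.} Choose a positive integer $n_s\sim1+|s|$ with
$C_02^{|s|-n_s}\le\frac12$. Split $\mathcal F$ into $n_s$ forests according to
the number of ancestors modulo $n_s$. By Lemma \ref{lem-tree} and
\eqref{eq-kernel}, each of them satisfies (a) and (b) of Proposition
\ref{prop-tree}, with $K_I$ a fixed small multiple of $\varphi_I^\vee$,
$w_I:=\eta_I^\kappa$, and $\vartheta:=16^{-\kappa}$. For an antichain
$\mathcal A$, the arcs $P(J_I)$ are pairwise disjoint, and Lemma
\ref{lem-cap}(i) gives
\[
\sum_{I\in\mathcal A}w_I\le4^\kappa\sum_{I\in\mathcal A}
[\hgt(P(J_I))]^\kappa\le2V_\kappa(\Omega).
\]
Thus (c) holds as well, and
$\|T_sf\|_{L^{1,\infty}}\lesssim(1+|s|)^2V_\kappa(\Omega)\|f\|_{L^1}$. Since
$\sum_s(1+|s|)^{-2}<3$, we conclude that, for every $t>0$,
\begin{align*}
\Big|\Big\{\Big|\sum_sc_sT_sf\Big|>3t\Big\}\Big|
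&\le\sum_s\big|\{c_s|T_sf|>t(1+|s|)^{-2}\}\big|\\
&\lesssim\frac{V_\kappa(\Omega)\|f\|_{L^1}}t\sum_sc_s(1+|s|)^4 .
\end{align*}
The last series converges, which proves (ii).
\end{proof}

\subsection{Insufficiency of the Covering Condition for $p=1$}\label{s2.5}

This subsection proves Theorem \ref{thm-main}(iii). From now on we use the
original Euclidean coordinates. Let $\mathcal K$ be the \emph{curvature
measure} of $\partial\Omega$: for a Borel set $U\subset\partial\Omega$,
$\mathcal K(U)$ is the angular measure of the set of outer normals at points of
$U$. Distances on $\partial\Omega$ are measured by arc length. We need an
elementary bound for heights.

\begin{lemma}\label{lem-height}
For any convex domain $\Omega$ and any closed arc
$\sigma\subset\partial\Omega$ with set of endpoints $\partial\sigma$,
\[
\hgt(\sigma)\le\frac1{\min_{\partial\Omega}|\xi|}
\int_\sigma\dist(v,\partial\sigma)\,d\mathcal K(v).
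\]
\end{lemma}

\begin{proof}
Parametrize $\sigma$ by arc length as $\xi(t)$, $|t|\le a$, and let $\nu$ be
an outer unit normal at $\xi(0)$. For almost every $t>0$, we have
$|\nu\cdot\xi'(t)|\le\mathcal K(\xi([0,t]))$. Integrating shows that
$\nu\cdot[\xi(0)-\xi(t)]$ is bounded by the integral in the statement. The
same is true for $t<0$. Dividing by
$\nu\cdot\xi(0)\ge\min_{\partial\Omega}|\xi|$ gives the lemma.
\end{proof}

The example is an infinite polygon in which many scales produce kernels of the
same size on disjoint sets.

\begin{proof}[Proof of Theorem \ref{thm-main}{\rm(iii)}]
\emph{Step 1: the domain.} Let $j_1,j_2,\ldots$ be positive integers with
$j_{n+1}>j_n+n$. For $1\le i\le n$ and $j=j_n+i$, put
\[
M_j:=\lceil2^{j\kappa}\rceil,\qquad L_j:=2^{-j_n/2+i(1+\kappa)},\qquad
\Delta_j:=2^{-j}/L_j .
\]
Draw a polygonal arc $\Lambda$ starting from $(0,1)$ with initial direction
$(1,0)$ as follows. For each of these $j$, in increasing order, add a
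\emph{group} of $M_j$ sides of length $L_j$, turning clockwise by $\Delta_j$
before each side and again after it. The $n$ groups with $j_n<j\le j_n+n$ form
the \emph{$n$-th stage}. Its length and its total turning are at most
$C^n2^{-j_n(1/2-\kappa)}$. As $\kappa<\frac12$, we can choose the $j_n$ so
that both are at most $2^{-n}/100$. Let $\Omega$ be the interior of the convex
hull of $\Lambda\cup\{(\pm1,-1)\}$. This is a convex domain whose boundary
consists of $\Lambda$ and three segments.

\emph{Step 2: the covering numbers.} Let $\delta\in(0,1]$. The stages with
$2^{-n}\le\delta$ have total length at most $\delta/50$ and lie in one
$\delta$-cap. There remain $O(\log^2(2/\delta))$ groups. The $j$-th group is
always covered by $M_j$ caps. By Lemma \ref{lem-height}, any $k$ consecutive
sides of it have height $O(k^22^{-j})$. So, if $2^{-j}<\delta$, it is also
covered by $O(1+M_j(2^j\delta)^{-1/2})$ caps. Therefore
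\[
N(\Omega,\delta)\lesssim\log^2\frac2\delta+\sum_{2^{-j}\ge\delta}2^{j\kappa}
+\delta^{-1/2}\sum_{2^{-j}<\delta}2^{-j(1/2-\kappa)}\lesssim\delta^{-\kappa}.
\]

\emph{Step 3: the lower bound.} Let $\omega_0\ge0$ be smooth on the unit
circle, equal to $1$ within angle $\frac1{20}$ of $(0,1)$, and zero beyond
angle $\frac1{10}$. Let $\zeta\in C_{\rm c}^\infty((\frac12,2))$ equal $1$ near
$1$. Define $f$ by $\widehat f(\xi):=\omega_0(\xi/|\xi|)\zeta(\rho(\xi))$. By
\eqref{eq-wiener}, $f\in L^1\cap L^2$. Write $\mathbf n(\xi)$ for the outer
unit normal. For $t\ge1$ and a unit vector $\nu$ within angle $\frac1{50}$ of
$(0,1)$,
\[
R^\kappa_\Omega f(t\nu)=\frac1{(2\pi)^2}\int_{\partial\Omega}
\omega_0\Big(\frac\xi{|\xi|}\Big)[\xi\cdot\mathbf n(\xi)]
\int_0^1(1-r)^\kappa\zeta(r)r\,e^{irt\nu\cdot\xi}\,dr\,d\mathcal H^1(\xi).
\]
Here $\nu\cdot\xi\sim1$ on the support of the integrand. By the standard
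endpoint expansion, the inner integral equals
$c(t\nu\cdot\xi)^{-1-\kappa}e^{it\nu\cdot\xi}+O(t^{-2-\kappa})$ with $c\ne0$.
Thus
\begin{equation}\label{eq-asym}
R^\kappa_\Omega f(t\nu)=c't^{-1-\kappa}\Big[\int_{\partial\Omega}
a_\nu(\xi)e^{it\nu\cdot\xi}\,d\mathcal H^1(\xi)+O(t^{-1})\Big],
\end{equation}
where $c'\neq0$, the functions $a_\nu\ge0$ have uniformly bounded variation,
and $a_\nu\sim1$ on $\Lambda$.

Let $\Sigma$ be a side in the $j$-th group, where $j=j_n+i$. For a large
constant $C_1$, let $U_\Sigma$ be the set of all $t\nu$ such that
$C_12^j\le t\le2C_12^j$ and $\nu$ is within angle $\Delta_j/(2C_1)$ of the
outer normal of $\Sigma$. Let $t\nu\in U_\Sigma$. The phase $t\nu\cdot\xi$
varies by at most $1$ on $\Sigma$, so the integral over $\Sigma$ in
\eqref{eq-asym} has modulus $\gtrsim L_j$. On each of the two remaining arcs
of $\supp a_\nu$, the angle between $\nu$ and $\mathbf n(\xi)$ lies in
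$[\Delta_j/2,\pi/2]$. There the derivative of the phase is monotone and has
modulus $\gtrsim t\Delta_j$. Integration by parts bounds these contributions
by $O(1/(t\Delta_j))=O(L_j/C_1)$, and the error term obeys the same bound.
Fixing $C_1$ large, we obtain
\[
|R^\kappa_\Omega f|\gtrsim2^{-j(1+\kappa)}L_j=2^{-j_n(3/2+\kappa)}=:\alpha_n
\quad\text{on }U_\Sigma .
\]
The sets $U_\Sigma$ lie in disjoint sectors, and
$|U_\Sigma|\sim4^j\Delta_j=2^j/L_j$. Each of the $n$ groups of the $n$-th
stage therefore contributes measure $\gtrsim M_j2^j/L_j\ge1/\alpha_n$. Hence
$\|R^\kappa_\Omega f\|_{L^{1,\infty}}\gtrsim n$ for every $n$. The proof of
Theorem \ref{thm-main} is complete.
\end{proof}

\section{Applications}\label{s3}

We verify the packing condition in two situations. Subsection \ref{s3.1} treats
all convex domains at the classical index. Subsection \ref{s3.2} treats
boundaries of Cantor type, where the critical index is smaller.

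\subsection{Endpoint Estimates for Arbitrary Convex Domains}\label{s3.1}

We first record the two facts about $A_\kappa$ and $V_\kappa$ stated in the
introduction.

\begin{lemma}\label{lem-AV}
For any convex domain $\Omega$ and $\kappa\in(0,\frac12]$,
\[
A_\kappa(\Omega)\le1+V_\kappa(\Omega)\quad\text{and}\quad
V_{1/2}(\Omega)\le2\pi[\ecc(\Omega)]^{1/2}.
\]
\end{lemma}

\begin{proof}
The height of an arc increases continuously from $0$ as the arc grows from a
point. Hence $\partial\Omega$ can be cut into consecutive arcs of height
exactly $\delta$ and one last arc of height at most $\delta$. There are at most
$V_\kappa(\Omega)\delta^{-\kappa}$ arcs of the first kind, which proves the
first inequality.

For the second, normalize $\min_{\partial\Omega}|\xi|=1$. By Lemma
\ref{lem-height}, $\hgt(\sigma)\le|\sigma|\,\mathcal K(\sigma^\circ)$, where
$|\sigma|$ is the length of $\sigma$ and
$\sigma^\circ:=\sigma\setminus\partial\sigma$. The perimeter is at most
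$2\pi\ecc(\Omega)$ and $\mathcal K(\partial\Omega)=2\pi$, so the
Cauchy--Schwarz inequality gives the result.
\end{proof}

\begin{theorem}\label{thm-all}
Let $\Omega$ be any convex domain, $p\in[1,\frac43)$, and
$\lambda=\frac2p-\frac32$. Then, for every $f\in L^p(\R^2)$,
\[
\sup_{t>0}\|R^\lambda_{t\Omega}f\|_{L^{p,\infty}}\le C\|f\|_{L^p}
\quad\text{and}\quad
\lim_{t\to\infty}\|R^\lambda_{t\Omega}f-f\|_{L^{p,\infty}}=0,
\]
where $C$ depends only on $p$ and $\ecc(\Omega)$.
\end{theorem}

\begin{proof}
Since $\ecc(t\Omega)=\ecc(\Omega)$, the inequality follows from Lemma
\ref{lem-AV} and Theorem \ref{thm-main} with $\kappa=\frac12$. If
$\widehat f\in C_{\rm c}^\infty$, then \eqref{eq-wiener}, applied to
$[(1-\rho/t)_+^\lambda-1]\widehat f$, shows that
$R^\lambda_{t\Omega}f\to f$ in $L^1$. The convergence also holds in $L^2$, and
hence in $L^p$. The general case follows by density.
\end{proof}

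\subsection{Sharp Weak Type $(1,1)$ Estimates for Domains of Cantor Type}
\label{s3.2}

Let $d\in(0,1]$. We say that a convex domain has \emph{curvature of dimension
$d$} if the following two conditions hold.
\begin{enumerate}[{\rm(a)}]
\item $\mathcal K(\sigma)\gtrsim|\sigma|^d$ for every arc $\sigma$ centered at
a point of $\supp\mathcal K$.
\item There is an open arc $U$ with $\mathcal K(U)>0$ such that
$\mathcal K(\sigma)\lesssim|\sigma|^d$ for every arc $\sigma\subset U$.
\end{enumerate}
This is the case when $\partial\Omega$ consists of finitely many segments and
the graph of a convex function whose second derivative is an Ahlfors
$d$-regular measure. Such domains exist for every $d$, and they include the
Cantor domains described in \cite{cl2}.

\begin{theorem}\label{thm-cantor}
Let $\Omega$ have curvature of dimension $d\in(0,1]$, and let
$\kappa:=\frac d{1+d}$. Then $R_\Omega^{\kappa(4/p-3)}$ is of weak type
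$(p,p)$ for every $p\in[1,\frac43)$. Moreover, for $\lambda\in(0,\infty)$,
$R^\lambda_\Omega$ is of weak type $(1,1)$ if and only if $\lambda\ge\kappa$,
and it is bounded on $L^1$ if and only if $\lambda>\kappa$.
\end{theorem}

\begin{proof}
Let $\sigma$ be an arc. By (a),
$\dist(v,\partial\sigma)\lesssim\mathcal K(\sigma^\circ)^{1/d}$ for every
$v\in\sigma\cap\supp\mathcal K$. Lemma \ref{lem-height} then gives
$[\hgt(\sigma)]^\kappa\lesssim\mathcal K(\sigma^\circ)$, so
$V_\kappa(\Omega)<\infty$. By Lemma \ref{lem-AV}, $A_\kappa(\Omega)<\infty$
and $\kappa_\Omega\le\kappa$. All the positive assertions now follow from
Theorems \ref{thm-main} and \ref{thmB}.

We turn to necessity. Let $K$ be the kernel of $R^\lambda_\Omega$, and let
$H(\nu):=\max_{\xi\in\overline\Omega}\nu\cdot\xi$. Fix a closed subarc of $U$
of positive curvature measure. Its outer normals form a set $\Theta$ of
positive angular measure. By (b) and the proof of Lemma \ref{lem-height}, for
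$\nu\in\Theta$ and small $\delta$, there is an arc $\sigma_\nu$ of length
$\gtrsim\delta^{1/(1+d)}=\delta^{1-\kappa}$ on which
$H(\nu)-\nu\cdot\xi\le\delta$. The set
$\{r\xi:\xi\in\sigma_\nu,\ \delta/2\le1-r\le\delta\}$ has area
$\gtrsim\delta^{2-\kappa}$, and $H(\nu)-\nu\cdot\xi\le C_2\delta$ on it for
some constant $C_2$.

Choose a real $\phi\in C_{\rm c}^\infty(\R)$ with $\phi\ge0$ on $[0,\infty)$,
$\phi\ge1$ on $[0,C_2]$, and $\int\phi(t)\,dt=\int t\phi(t)\,dt=0$. Then
$|\widehat\phi(t)|\lesssim\min\{t^2,1\}$. For $\nu\in\Theta$, Fourier
inversion gives
\[
\delta^{2+\lambda-\kappa}\lesssim\int_\Omega[1-\rho(\xi)]^\lambda
\phi\Big(\frac{H(\nu)-\nu\cdot\xi}\delta\Big)\,d\xi
\lesssim\delta\int_\R|K(t\nu)|\,|\widehat\phi(\delta t)|\,dt .
\]
Integrating over $\nu\in\Theta$, we obtain
\begin{equation}\label{eq-nec}
\delta^{\lambda-\kappa}\lesssim\int_{\R^2}|K(x)|
\min\Big\{\delta|x|,\frac1{\delta|x|}\Big\}\,dx .
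\end{equation}
Note that $K=R^\lambda_\Omega f_0$ for any Schwartz function $f_0$ with
$\widehat{f_0}=1$ on $\Omega$. If $R^\lambda_\Omega$ is bounded on $L^1$, then
$K\in L^1$. The right-hand side of \eqref{eq-nec} then tends to $0$ with
$\delta$, and so $\lambda>\kappa$. If $R^\lambda_\Omega$ is of weak type
$(1,1)$, then $K\in L^{1,\infty}\cap L^\infty$, whence
$\int_{|x|\le r}|K|\lesssim\log(2+r)$ for all $r>0$. The right-hand side of
\eqref{eq-nec} is then $O(\log(1/\delta))$, and so $\lambda\ge\kappa$. This
proves Theorem \ref{thm-cantor}.
\end{proof}

\end{document}
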